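\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ker}{\mathrm{Ker}_{\partial}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\CP}{C^*_{\lambda}(P)}
\begin{document}

\title{Simplicity and nuclearity for C*-algebras of one-relator monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

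\begin{abstract}
We study the semigroup C*-algebras of cancellative one-relator monoids. We determine when the boundary quotient is purely infinite simple, and we show that the kernel of the map onto the boundary quotient is always nuclear. In the left reversible case, this kernel is stably isomorphic to the C*-algebra of an explicit graph with at most three vertices. For homogeneous relations, we characterize nuclearity of the semigroup C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

The left regular representations of free monoids generate the Toeplitz algebra and the Toeplitz extensions of the Cuntz algebras \cite{Co,Cu}. For any submonoid $P$ of a group, the same construction yields the semigroup C*-algebra $\CP$, together with an exact sequence
\[
0\to\Ker\to\CP\to\partial\CP\to0
\]
whose last term is called the boundary quotient (see \cite{CELY}). Two basic questions are whether $\partial\CP$ is simple and which of these three algebras are nuclear. After free monoids, the first class to consider is that of monoids with one defining relation.

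This paper addresses both questions for $P=\langle\Sigma\mid u=v\rangle^+$, where the non-empty words $u$ and $v$ have different first letters and different last letters. The study of their C*-algebras was begun by Li, Omland and Spielberg \cite{LOS}. Assuming that $P$ is right LCM, they proved that $\partial\CP$ is purely infinite simple if $|\Sigma|\geq3$. Under restrictions on the overlaps of $u$ and $v$, they showed that it is a graph algebra. For left reversible $P$, they found graph models for $\Ker$ in two special cases, both of which require an element resembling a Garside element. Later, Li computed K-theory in the right LCM case \cite{Li22}, characterized topological freeness of boundary actions in general, and completed the part of \cite{LOS} on Artin-Tits monoids \cite{Li23}. Further one-relator monoids are covered by work on Baumslag-Solitar monoids \cite{Sp}, controlled maps \cite{HNSY} and graphs of monoids \cite{ChL}, where the relation has a prescribed shape.

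Our first results need no further hypothesis on the relation. The monoid $P$ is automatically right LCM (Proposition~\ref{prop:lcm}). If $P$ is not left reversible, then $\partial\CP$ is purely infinite simple, with exactly the following exceptions: the Baumslag-Solitar monoids $\langle a,b\mid ab^m=b^la\rangle^+$ and $\langle a,b\mid a=b^lab^m\rangle^+$ in which $l$ divides $m$ (Theorem~\ref{thm:simple}). This settles the two-generator case, which is not covered by \cite[Corollary~3.5]{LOS}. If $P$ is left reversible, then $\Ker$ is stably isomorphic to the C*-algebra of a graph with at most three vertices, which depends only on how often each letter occurs in $u$ and $v$ (Theorem~\ref{thm:graph}). Whether or not $P$ is left reversible, $\Ker$ is nuclear (Theorem~\ref{thm:ker}).

We then turn to nuclearity of $\CP$ itself. A left reversible submonoid which generates a non-amenable group is an obstruction. We prove that it is the only obstruction when the relation is homogeneous, that is, when $u$ and $v$ have the same length for some positive weights on the generators. This is the class for which the right LCM property is verified in \cite[\S~2.1.4]{LOS}. For these relations, $\CP$ is nuclear if and only if, for every $z\in P$, the left divisors of $z$ which commute with $z$ generate an amenable group (Theorem~\ref{thm:nuc}). This last criterion is false without homogeneity (Example~\ref{ex:sharp}). We do not know whether the criterion by left reversible submonoids holds for every relation (Question~\ref{q}).

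The results on $\Ker$ rest on the prefix decomposition from Adian's divisibility algorithm \cite{Ad76}, which we apply to points of the character space instead of finite words. For Theorem~\ref{thm:nuc}, we cut the Cayley complex into level sets, in the manner of \cite{BB}, and combine an order-preserving projection with the structure theory of automorphisms of free groups \cite{GJLL,DL,Gh}.

\section{Preliminaries}

\subsection{Monoids}

\subsubsection{Standing assumptions}

Throughout, $\Sigma$ is a countable set, and the relators $u,v$ are non-empty words in $\Sigma$ with different first letters and different last letters. These are the conditions which ensure cancellation in \cite[\S~2.1.3]{LOS}. We put $P=\langle\Sigma\mid u=v\rangle^+$ and $G=\langle\Sigma\mid u=v\rangle$. By Adian's theorem \cite{Ad66}, $P$ embeds into $G$. The identity $e$ is the only unit of $P$.

We write $\equiv$ for equality of words, and $\ell_c(x)$ for the number of occurrences of the letter $c$ in the word $x$. We fix the notation $u\equiv au'$ and $v\equiv bv'$ with $a,b\in\Sigma$, and we let $w\in P$ be the element represented by the relators.

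The monoid $P$ is \emph{left reversible} if $pP\cap qP\neq\emptyset$ for all $p,q\in P$, or equivalently if $G=PP^{-1}$. The relation is \emph{homogeneous} if there is a homomorphism $h\colon G\to\Z$ with $h(c)>0$ for all $c\in\Sigma$. This fails only if $\ell_c(u)-\ell_c(v)$ is non-zero for some $c$ and has the same sign for all such $c$.

\subsubsection{The LCM property}

For words $x,y$, let $d(x,y)\in\{0,1,\dots,\infty\}$ be the least number of applications of the relation needed to turn $x$ into $y$.

\begin{lemma}\label{lem:first}
Let $c,c'$ be letters and $x,y$ words.
\begin{enumerate}
\item If $c\not\equiv c'$ and $cP\cap c'P\neq\emptyset$, then $\{c,c'\}=\{a,b\}$. Moreover, $aP\cap bP=wP$.
\item $d(cx,cy)=d(x,y)$.
\item If $d(ax,by)=n<\infty$, then $d(x,u'z)+d(v'z,y)\leq n-1$ for some word $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The steps which involve the first letter are those of the form $uz\leftrightarrow vz$, and they change it. This gives (1), and it shows that (3) follows from (2).

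In (2), the inequality $\leq$ is clear. For the other one, use induction on $d(cx,cy)$ and take a shortest derivation from $cx$ to $cy$. If the first letter never changes, we can delete it. Otherwise there are two consecutive changes, say $uz\to vz\to\dots\to vz'\to uz'$, with $m$ steps between them. By induction $d(z,z')\leq m$. So $d(uz,uz')\leq m$, and the derivation was not shortest.
\end{proof}

The next statement is implicit in the analysis of divisibility in \cite{Ad76}. We include a proof, which is the usual subword reversing argument \cite{Deh} with induction on $d$ in place of a Noetherian hypothesis.

\begin{proposition}\label{prop:lcm}
$P$ is right LCM, that is, $pP\cap qP$ is empty or principal for all $p,q\in P$.
\end{proposition}

\begin{proof}
We claim that if $d(px,qy)\leq n$ for words $p,q,x,y$, then there are words $p',q',z$ with
\[
pq'=qp',\qquad pP\cap qP=pq'P,\qquad d(x,q'z)+d(p'z,y)\leq n.
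\]
We use induction on $n$ and, for fixed $n$, on the length of $p$. The claim is trivial if $p$ or $q$ is empty. If they have the same first letter, we cancel it by Lemma~\ref{lem:first}(2).

So, by symmetry, let $p\equiv ap_1$ and $q\equiv bq_1$. Choose $z_0$ such that $n_1=d(p_1x,u'z_0)$ and $n_2=d(v'z_0,q_1y)$ satisfy $n_1+n_2<n$. By induction there are $\alpha,\beta,z_1$ with
\[
p_1\alpha=u'\beta,\qquad p_1P\cap u'P=u'\beta P,\qquad d(x,\alpha z_1)+d(\beta z_1,z_0)\leq n_1.
\]
Then $d(v'\beta z_1,q_1y)\leq n_3:=d(\beta z_1,z_0)+n_2<n$. So there are $\gamma,\delta,z$ with
\[
v'\beta\gamma=q_1\delta,\qquad v'\beta P\cap q_1P=q_1\delta P,\qquad d(z_1,\gamma z)+d(\delta z,y)\leq n_3.
\]
As $pP\cap qP\subseteq wP$, we get
\[
pP\cap qP=a(p_1P\cap u'P)\cap qP=w\beta P\cap qP=b(v'\beta P\cap q_1P)=q\delta P.
\]
Also $q\delta=p\alpha\gamma$, and $d(x,\alpha\gamma z)+d(\delta z,y)\leq d(x,\alpha z_1)+n_3\leq n_1+n_2$. Take $q'\equiv\alpha\gamma$ and $p'\equiv\delta$.
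\end{proof}

In particular, the right LCM hypothesis can be deleted from the results on one-relator monoids in \cite{LOS} and \cite{Li22}.

\subsection{Semigroup C*-algebras}

\subsubsection{Description by directed sets}

Order $G$ by $g\leq g'$ if $g^{-1}g'\in P$. Equivalently, there is a directed path from $g$ to $g'$ in the Cayley graph, whose edges $(g,c)\in G\times\Sigma$ go from $g$ to $gc$. For $A\subseteq G$ put $\dn A=AP^{-1}$. Let $\cD$ be the set of non-empty subsets $x\subseteq G$ which are hereditary ($\dn x=x$) and directed (any two elements have an upper bound in $x$). This is a Borel subset of $\{0,1\}^G$, on which $G$ acts by left translation. The \emph{principal} points $\dn g$ form a single free orbit.

Put $\Omega=\{x\in\cD: e\in x\}$ and $Z(p)=\{x\in\Omega:p\in x\}=p\Omega$ for $p\in P$. Give $\Omega$ the topology generated by the sets $Z(p)$ and their complements. By Proposition~\ref{prop:lcm}, the map $x\mapsto\{pP:p\in x\cap P\}$ identifies $\Omega$ with the compact character space of \cite[\S~2.2]{LOS}. The partial action of $G$ on that space becomes the restriction of the action on $\cD$. We have $\CP\cong C^*_r(G\ltimes\Omega)$ by \cite[Theorem~5.6.41]{CELY}.

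The boundary $\partial\Omega$ is the closure of the set of points of $\Omega$ which are maximal under inclusion, and $\partial\CP=C^*_r(G\ltimes\partial\Omega)$. As $G$ is exact \cite{Gue}, we have $\Ker=C^*_r(G\ltimes(\Omega\setminus\partial\Omega))$ by \cite[Theorem~22.9]{Ex}. If $P$ is left reversible, then $\partial\Omega$ consists of the single point $G\in\cD$, and $\partial\CP=C^*_r(G)$.

\subsubsection{Amenability}

We call a Borel action of a countable group $\Gamma$ on a standard Borel space $Z$ \emph{amenable} if $\Gamma\ltimes Z$ is measurewise amenable in the sense of \cite{AR}. For an open invariant subset $U\subseteq\Omega$, the algebra $C^*_r(G\ltimes U)$ is nuclear if and only if $G$ acts amenably on $GU\subseteq\cD$ \cite[Theorem~3.3.7 and Corollary~6.2.14]{AR}. We use the following standard facts (see \cite{AR}).
\begin{enumerate}
\item[(A1)] Amenability passes to subgroups, to invariant Borel subsets and to countable unions of such subsets. It passes from $Z'$ to $Z$ if there is an equivariant Borel map $Z\to Z'$. Amenable groups act amenably, and amenable actions have amenable stabilizers.
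\item[(A2)] Suppose that $Z\to I$ is an equivariant Borel map to a countable set, and that the stabilizer of each $i\in I$ acts amenably on the fibre over $i$. Then the action on $Z$ is amenable.
\item[(A3)] Let $I$ be a countable $\Gamma$-set with amenable stabilizers. Suppose that each $z\in Z$ is assigned, in an equivariant Borel way, a non-empty finite set of tail classes of sequences in $I$. Then the action on $Z$ is amenable.
\item[(A4)] An action with amenable stabilizers and hyperfinite orbit relation is amenable \cite[Theorem~5.1]{AEG}.
\end{enumerate}
In (A3), two sequences have the same tail class if they agree after deleting a finite initial segment from each. Averaging over the first $n$ terms of one representative of each class gives asymptotically equivariant maps $Z\to\mathrm{Prob}(I)$, and one concludes as in \cite[Proposition~5.2.1]{BO}.

\section{The non-reversible case}

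Following \cite{CL,Li23}, put
\[
P_c=\{p\in P: pP\cap qP\neq\emptyset\ \ \forall q\in P\},\qquad G^c=\{g\in G: pP\cap gpP\neq\emptyset\ \ \forall p\in P\}.
\]
By \cite[Theorem~A]{Li23} (see also \cite{LS}), $G^c$ is a subgroup, and it is trivial if and only if $G\curvearrowright\partial\Omega$ is topologically free. In that case $\partial\CP$ is purely infinite simple. We begin with a routine observation.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item For $p,q\in P$, we have $pq\in P_c$ if and only if $p,q\in P_c$.
\item If $p\in P_c$, $q\in P$ and $pP\cap qP=qsP$, then $s\in P_c$.
\item If $g\in G^c$ and $q,gq\in P$, then $q^{-1}gq\in G^c\cap P_cP_c^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and left cancellation. For (2), let $r\in P$. The non-empty set $pP\cap qrP$ lies in $qsP$, so $rP\cap sP\neq\emptyset$. In (3), it is clear that $q^{-1}gq\in G^c$. Write $qP\cap gqP=qtP$ with $qt=gqs$. For $r\in P$, the non-empty set $qrP\cap gqrP$ lies in $qtP=gqsP$. Hence $s,t\in P_c$, and $q^{-1}gq=ts^{-1}$.
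\end{proof}

\begin{theorem}\label{thm:simple}
Suppose that $P$ is not left reversible. Then $\partial\CP$ is purely infinite simple, unless $\Sigma=\{a,b\}$ and, after possibly interchanging $u$ and $v$, the relation is
\[
ab^m=b^la\qquad\text{or}\qquad a=b^lab^m,\qquad\text{where } l,m\geq1 \text{ and } l\mid m.
\]
In these exceptional cases $\partial\CP$ is not simple.
\end{theorem}

\begin{proof}
Assume that $G^c\neq\{e\}$. By Lemma~\ref{lem:core}(3) and (1), $P_c$ contains a letter. Lemma~\ref{lem:first}(1) then forces $\Sigma=\{a,b\}$. Since $P_c\neq P$, we may assume that $b\in P_c$ and $a\notin P_c$. Thus a word represents an element of $P_c$ if and only if it does not contain $a$.

As $bP\cap aP=au'P$, Lemma~\ref{lem:core}(2) gives $u\equiv ab^k$ for some $k\geq0$. As $w\notin P_c$, we have $v\equiv b^lav''$ for some $l\geq1$ and some word $v''$. By Lemma~\ref{lem:core}(3), $G^c$ contains a non-trivial power of $b$. So it contains $b^n$ for some positive multiple $n$ of $l$. The same lemma shows that
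\begin{equation}\label{eq:conj}
a^{-1}(G^c\cap\langle b\rangle)a\subseteq G^c\cap\langle b\rangle.
\end{equation}
In particular, $b^nab^i=ab^j$ for some $i,j\geq0$.

Suppose that $v''$ contains $a$. We claim that for each $r\geq1$ there are $J\geq0$ and a word $\tau$ containing $a$ such that $ab^J=b^{lr}a\tau$. For $r=1$ this is the defining relation. Given $J$ and $\tau$ for $r$, apply Lemma~\ref{lem:core}(2) to $b^k\in P_c$ to write $\tau b^{J'}=b^k\tau'$. Then
\[
ab^{J+J'}=b^{lr}ab^k\tau'=b^{l(r+1)}av''\tau',
\]
which proves the claim. For $r=n/l$ we obtain $b^na\tau b^j=ab^{J+j}=b^nab^{i+J}$. So $\tau b^j=b^{i+J}\in P_c$, although $\tau$ contains $a$. This is a contradiction.

Hence $v''$ is a power of $b$. As $u$ and $v$ have different last letters, the relation is $ab^m=b^la$ or $a=b^lab^m$ with $m\geq1$. Thus $G=\langle a,b\mid a^{-1}b^la=b^{\pm m}\rangle$. By Britton's lemma and \eqref{eq:conj}, $n(m/l)^r$ is an integer for all $r\geq0$. So $l\mid m$.

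Conversely, in the exceptional cases $p^{-1}b^lp\in\langle b^l\rangle$ for all $p\in P$, and therefore $b^l\in G^c$. So the boundary action is not topologically free. Its groupoid is amenable by \cite[Theorem~3.22]{Sp}. Hence $\partial\CP$ is not simple, by \cite[Theorem~5.1]{BCFS}.
\end{proof}

If $P$ is left reversible, then $\partial\CP=C^*_r(G)$ has a tracial state. So Theorem~\ref{thm:simple} decides for every $P$ whether $\partial\CP$ is purely infinite simple.

\section{The reversible case}

\subsection{Exits}\label{ss:exits}

In this subsection $P$ need not be left reversible. Fix $x\in\cD$. An \emph{exit} of $x$ is an edge $(g,c)$ of the Cayley graph with $g\in x$ and $gc\notin x$. We call $g$ its \emph{foot} and $gc$ its \emph{head}.

An exit $(g,c)$ is \emph{active} if $gc'\in x$ for a letter $c'$ with $\{c,c'\}=\{a,b\}$. In that case $gw\notin x$. So the path from $g$ labelled by the relator beginning with $c'$ contains exactly one exit, which we call $N(g,c)$. Its foot is strictly larger than $g$. The \emph{itinerary} of an exit $\xi$ is the sequence $\xi,N\xi,N^2\xi,\dots$, which stops at the first inactive exit if there is one.

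We say that two exits \emph{merge} if their itineraries are both infinite and have a common term, or if they are both finite and their last terms have the same foot. This is an equivalence relation.

\begin{lemma}\label{lem:merge}
Two exits of $x$ whose heads have a common upper bound in $G$ merge.
\end{lemma}

\begin{proof}
For $k\in G$, consider the two paths from $k$ labelled $u$ and $v$. If $k\notin x$ or $kw\in x$, neither contains an exit. Otherwise each contains exactly one. In that case $ka$ and $kb$ cannot both lie in $x$, because $x$ is directed and $aP\cap bP=wP$. So the two exits are either of the form $\xi,N\xi$, or they are the inactive exits $(k,a),(k,b)$. Either way, they merge.

Now fix an exit $\xi$. Give weight $1$ to the exits which merge with $\xi$, and weight $0$ to all other edges of the Cayley graph. We have just seen that the two paths at each $k$ have the same total weight. Since $u=v$ is a presentation of $G$, there is $f\colon G\to\Z$ such that each edge $(g,c)$ has weight $f(gc)-f(g)$.

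The function $f$ is constant on $x$, because $x$ is hereditary and directed. We may assume that it vanishes there. Then the value of $f$ at the head of an exit is the weight of that exit. For $g\notin x$, the set $gP$ is disjoint from $x$, so $f$ is constant on $gP$. Hence $f$ takes the same value at two heads which have a common upper bound.
\end{proof}

\subsection{A graph model}

Now let $P$ be left reversible. Then $\Sigma=\{a,b\}$ by Lemma~\ref{lem:first}(1). Define a finite graph $E$ as follows. Its vertices are a symbol $o$ and those letters $c\in\{a,b\}$ which are not themselves relators. For every factorization $\pi c'\rho$ of a relator, with $\pi$ a non-empty word and $c'$ a letter, and for every vertex $t\neq c'$, there is one edge $\mu$ with
\[
\text{label }\sigma(\mu)\equiv\pi,\qquad\text{range } r(\mu)=\text{the first letter of }\pi,\qquad\text{source } s(\mu)=t.
\]
We use the conventions of \cite{Rae}, so that a path $\mu_1\mu_2\cdots$ satisfies $s(\mu_i)=r(\mu_{i+1})$. We extend $\sigma$ multiplicatively to finite paths. The only vertex which receives no edge is $o$. So the boundary path space $\partial E$ consists of the infinite paths and the finite paths with source $o$.

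\begin{theorem}\label{thm:graph}
Let $P$ be left reversible, and put $X=\Omega\setminus Z(w)$. Then the restriction of $G\ltimes\Omega$ to $X$ is isomorphic to the graph groupoid of $E$. Consequently $C^*(E)$ is isomorphic to a full corner of $\Ker$, and $\Ker\otimes\cK\cong C^*(E)\otimes\cK$.
\end{theorem}

\begin{proof}
Put $Z_o=\{\dn e\}=\Omega\setminus(Z(a)\cup Z(b))$, and $Z_c=Z(c)\setminus Z(w)$ for $c=a,b$. If $c$ is a relator, then $Z_c$ is empty, and otherwise $Z_c$ contains $\dn c$. So the sets $Z_t$, for $t$ a vertex, partition $X$ into non-empty compact open sets. For a letter $c'$, the set $\Omega\setminus Z(c')$ is the union of the $Z_t$ with $t\neq c'$.

Sort the points of $Z_c$ by the longest prefix $\pi$ which they contain of the relator beginning with $c$. Since $Z(\pi)\setminus Z(\pi c')=\pi(\Omega\setminus Z(c'))$, we get
\[
Z_c=\coprod_{r(\mu)=c}\sigma(\mu)Z_{s(\mu)}.
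\]
Iterating this assigns to each $x\in X$ a path $\psi(x)\in\partial E$. The preimage under $\psi$ of the cylinder set of a finite path $\mu$ is the non-empty compact open set $\sigma(\mu)Z_{s(\mu)}$. So $\psi$ is continuous and surjective. By construction, the labels of the initial segments of $\psi(x)$ are the feet in the itinerary of an exit of $x$ with foot $e$.

As $P$ is left reversible, any two elements of $G$ have a common upper bound. So any two exits of $x$ merge, by Lemma~\ref{lem:merge}. If $x\neq G$ and $k\in x$, then $kP\not\subseteq x$, because $\dn(kP)=G$. Hence $x$ has an exit with foot in $kP$. For $x\in X$, it follows that every $k\in x$ lies below the label of an initial segment of $\psi(x)$. Thus $\psi(x)$ determines $x$, and $\psi$ is a homeomorphism. Its inverse $\varphi$ satisfies $\varphi(\mu\zeta)=\sigma(\mu)\varphi(\zeta)$.

Define a homomorphism from the graph groupoid to $(G\ltimes\Omega)|_X$ by
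\[
\Phi(\mu\zeta,|\mu|-|\nu|,\nu\zeta)=(\sigma(\mu)\sigma(\nu)^{-1},\varphi(\nu\zeta)).
\]
It maps the basic open bisections homeomorphically onto open bisections, and it is bijective on units. If $\mu\zeta=\nu\zeta$ and $\sigma(\mu)=\sigma(\nu)$, then $|\mu|=|\nu|$, since labels of edges are non-trivial in $P$. So $\Phi$ is injective.

For surjectivity, let $x,gx\in X$. Then $x$ has exits with feet $e$ and $g^{-1}$, and their itineraries share a foot $k$. We have $k=\sigma(\nu)=g^{-1}\sigma(\mu)$ for initial segments $\nu$ of $\psi(x)$ and $\mu$ of $\psi(gx)$. In both paths, the remainder is $\psi(k^{-1}x)$. So $(g,x)$ lies in the image of $\Phi$.

Finally, every $x\in\Omega\setminus\{G\}$ has an exit $(g,c)$, and then $g^{-1}x\in X$. So $1_X$ is a full projection in $\Ker$.
\end{proof}

Deleting the vertex $o$ corresponds to dividing by the ideal $\cK(\ell^2P)$ supported on the principal points. Counting the remaining edges gives the following.

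\begin{corollary}\label{cor:CK}
Let $P$ be left reversible, with relators of length at least two. Then $\Ker/\cK(\ell^2P)$ is stably isomorphic to the C*-algebra of the graph on the vertices $a,b$ with adjacency matrix
\[
\begin{pmatrix}\ell_b(u)&\ell_a(u)-1\\ \ell_b(v)-1&\ell_a(v)\end{pmatrix},
\]
where rows are indexed by ranges and columns by sources. It is purely infinite simple if $\ell_a(u)\geq2$, $\ell_b(v)\geq2$ and the relation is not $a^2=b^2$.
\end{corollary}

For torus knot monoids and dihedral Artin-Tits monoids, this recovers the K-theory of $\Ker/\cK(\ell^2P)$ computed in \cite[\S~5.4]{LOS}.

\section{Nuclearity}

\subsection{The kernel of the map onto the boundary quotient}

We return to arbitrary $P$.

\begin{theorem}\label{thm:ker}
$\Ker$ is nuclear.
\end{theorem}

\begin{proof}
The action on the principal points is amenable by (A2). Let $x\in\Omega\setminus\partial\Omega$ be non-principal. Call an exit of $x$ \emph{compatible} if its head has a common upper bound with every element of $x$. We show that compatible exits exist, that their itineraries are infinite, and that these itineraries fall into finitely many tail classes. Then (A3) applies, with $I=G\times\Sigma$.

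Since $x$ is not maximal, there are $x'\in\Omega$ containing $x$ and $p\in(x'\setminus x)\cap P$. A directed path from $e$ to $p$ contains an exit of $x$. Its head lies in $x'$, so it is compatible.

Let $(g,c)$ be compatible. As $x$ is not principal, $gc'\in x$ for some letter $c'$. By Lemma~\ref{lem:first}(1), $\{c,c'\}=\{a,b\}$, so $(g,c)$ is active. Every $k\in x$ lies below some $k'\in x\cap gc'P$, and a common upper bound of $k'$ and $gc$ lies in $gwP$. Since the head of $N(g,c)$ lies below $gw$, the exit $N(g,c)$ is compatible. So the itinerary is infinite.

Choose a neighbourhood $Z(p)\setminus\bigcup_{i=1}^mZ(q_i)$ of $x$ which is disjoint from $\partial\Omega$. Let $\xi_i$ be the exit of $x$ on a directed path from $e$ to $q_i$. If $\xi$ is a compatible exit, then its head and $p$ lie in a common maximal point $x'\in\Omega$. This point must contain some $q_i$, and hence the head of $\xi_i$. By Lemma~\ref{lem:merge}, $\xi$ merges with $\xi_i$. So there are at most $m$ tail classes.
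\end{proof}

\subsection{A characterization of nuclearity}

\begin{theorem}\label{thm:nuc}
Consider the following conditions.
\begin{enumerate}
\item[(i)] $\CP$ is nuclear.
\item[(ii)] $\partial\CP$ is nuclear.
\item[(iii)] Every left reversible submonoid of $P$ generates an amenable subgroup of $G$.
\item[(iv)] For every $z\in P$, the elements $p\in P$ with $z\in pP$ and $pz=zp$ generate an amenable subgroup of $G$.
\end{enumerate}
We always have \textup{(i)} $\Leftrightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iii)} $\Rightarrow$ \textup{(iv)}. If the relation is homogeneous, then all four conditions are equivalent.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) follows from Theorem~\ref{thm:ker}.

Let $Q\subseteq P$ be a left reversible submonoid. Then $\dn Q\in\Omega$. For $q\in Q$, the set $qQ$ is cofinal in $Q$, so $q$ fixes $\dn Q$. Hence (i) implies (iii), by (A1).

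Let $D$ be the set of elements $p$ described in (iv). If $p\in D$, then $p^{-1}z\in D$. So in the monoid generated by $D$, the element $z$ is central and every element is a left divisor of a power of $z$. This monoid is therefore left reversible, and (iii) implies (iv).

It remains to show that $G$ acts amenably on $\cD$ if the relation is homogeneous and (iv) holds. We first reduce to the case in which $u$ and $v$ have the same length. Replace every letter $c$ by a word $c_1\cdots c_{h(c)}$ in new letters. This gives a one-relator monoid $P'$ which satisfies our standing assumptions and has relators of equal length. Its group is $G'=G*F$, where $F$ is free on the letters $c_i$ with $i\geq2$. Killing $F$ gives a retraction $G'\to G$, which maps $P'$ onto $P$ and is injective on every conjugate of $G$. The centralizer of a non-trivial element of $G'$ is cyclic or lies in a conjugate of $G$. Hence (iv) passes from $P$ to $P'$.

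The map $x\mapsto xP'^{-1}$ from $\cD$ to the corresponding space for $P'$ is Borel and $G$-equivariant. By (A1), it suffices to treat $P'$. This is done in Proposition~\ref{prop:final} below.
\end{proof}

In \S~\ref{ss:level} and \S~\ref{ss:tori}, we assume that (iv) holds and that $u$ and $v$ both have length $n$. The \emph{height} $h\colon G\to\Z$ sends every letter to $1$.

\subsection{Level trees}\label{ss:level}

For $k\in G$, consider again the two paths from $k$ labelled $u$ and $v$. We define two graphs. The graph $\cT$ has vertex set $G$. For each $k$ and $0<i<n$, it has an edge $(k,i)$ which joins the endpoints of the initial segments of length $i$ of the two paths. The graph $\cM$ has the edges of the Cayley graph as its vertices. For each $k$ and $1\leq i\leq n$, it has an edge $[k,i]$ which joins the $i$-th edges of the two paths.

There are $G$-equivariant maps $d_0,d_1\colon\cM\to\cT$ with $d_0(g,c)=g$ and $d_1(g,c)=gc$ on vertices. The map $d_0$ collapses $[k,1]$ and sends $[k,i]$ to $(k,i-1)$ for $i>1$. The map $d_1$ collapses $[k,n]$ and sends $[k,i]$ to $(k,i)$ for $i<n$. Since $u$ and $v$ have different first and last letters, each $d_j$ collapses a family of pairwise disjoint edges, none of which is a loop. It is injective on the remaining edges. So it is $\pi_1$-injective on each component.

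Attaching $\cM\times[0,1]$ to $\cT$ along $d_0$ and $d_1$ gives a subdivision of the Cayley $2$-complex, which is simply connected. By the theory of graphs of spaces \cite{SW}, the components of $\cT$ and $\cM$ are trees, and they are the vertices and edges of a tree $\cB$. We orient the edges of $\cB$ \emph{upwards}, from $d_0$ to $d_1$, so that the height increases by $1$ along each edge. The group $G$ is transitive on the vertices of $\cB$. The stabilizer of a vertex $T$ acts freely on the tree $T$, with one orbit of vertices and $n-1$ orbits of edges. So it is free of rank $n-1$.

\begin{lemma}\label{lem:factor}
Let $B$ be a finitely generated group fixing a vertex $T$ of $\cB$. Let $M_j$ represent the $B$-orbits of edges of $\cB$ leaving $T$. Then the stabilizers $B_{M_j}$ are free factors of $B$, and the sum of their ranks is at most the rank of $B$. The same holds for the edges entering $T$. A non-trivial element of $B$ fixes at most one edge leaving $T$.
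\end{lemma}

\begin{proof}
The map $\coprod_jB_{M_j}\backslash M_j\to B\backslash T$ induced by $d_0$ collapses a forest and is injective on the other edges. So $B\backslash T$ is obtained from the disjoint union by collapsing a forest, identifying vertices, and adding vertices and edges. This proves the first assertion, and the same argument applies to $d_1$. If a non-trivial element fixes an edge $M$ leaving $T$, then its axis in $T$ lies in $d_0(M)$. These images have no edge in common for different $M$.
\end{proof}

Let $\eta$ be an end of $\cB$ represented by an upward ray. Write $G_\eta$ for its stabilizer, and put $F_\eta=G_\eta\cap\ker h$. Thus $F_\eta$ consists of the elements which fix a tail of the ray pointwise.

\begin{lemma}\label{lem:ends}
The pointwise stabilizer of an upward ray equals that of a finite initial segment. There are only countably many such ends $\eta$ with $F_\eta\neq\{e\}$. For each of them, $F_\eta$ is a finitely generated free group and $h(G_\eta)\neq\{0\}$.
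\end{lemma}

\begin{proof}
Let $T_0,T_1,\dots$ be an upward ray with end $\eta$. By Lemma~\ref{lem:factor}, the stabilizer of $[T_i,T_{j+1}]$ is a free factor of the stabilizer of $[T_i,T_j]$. So these groups are eventually constant in $j$, equal to the pointwise stabilizer $B_i$ of $[T_i,\eta)$. The group $B_i$ has rank at most $n-1$ and is a free factor of $B_{i+1}$. Hence $B_i=F_\eta$ for all $i\geq i_0$, for some $i_0$. A non-trivial element fixes at most one upward ray from each vertex, which gives the countability statement.

By Lemma~\ref{lem:factor} and induction on $k$, the ranks of the stabilizers of upward segments of length $k$, summed over their $G$-orbits, add up to at most $n-1$. Suppose that $F_\eta\neq\{e\}$. Choose $k$ such that each of the $n$ segments $[T_i,T_{i+k}]$, $i_0\leq i<i_0+n$, has stabilizer $F_\eta$. Two of them lie in the same orbit, say $g[T_i,T_{i+k}]=[T_j,T_{j+k}]$ with $i<j$. Then $g$ normalizes $F_\eta$. So $F_\eta$ fixes both $g[T_i,\eta)$ and $[T_j,\eta)$, and these rays must coincide. Thus $g\in G_\eta$ and $h(g)=j-i$.
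\end{proof}

Let $x\in\cD$ be non-principal. Directed paths in the Cayley graph give upward paths in $\cB$, and these are geodesics. As $x$ is directed, the components of $\cT$ which meet $x\cap gP$, for $g\in x$, form an upward ray. Its end $\eta(x)$ does not depend on $g$. Put $\cD_\eta=\{x:\eta(x)=\eta\}$.

\subsection{Mapping tori}\label{ss:tori}

Fix $\eta$ with $F_\eta\neq\{e\}$. Call a subgroup $H\subseteq G_\eta$ \emph{admissible} if $F_H=H\cap F_\eta$ is finitely generated and $h(H)\neq\{0\}$. Then $H=F_H\rtimes_\phi\Z$ for an automorphism $\phi$. We call $H$ \emph{polynomial} if, for every $f\in F_H$, the cyclically reduced length of $\phi^k(f)$ is bounded by a polynomial in $k$. If $F_H$ has rank at most one, then $H$ is amenable.

Let $H$ be admissible with $F_H$ of rank at least two. An element of $H$ of minimal positive height translates an upward line $(T_i)_{i\in\Z}$ in $\cB$ which ends in $\eta$. The group $F_H$ fixes a tail of this line and is normal in $H$, so it fixes the line pointwise. Let $M_i$ be the edge from $T_i$ to $T_{i+1}$.

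Let $Y\subseteq G$ be the set of vertices of the minimal $F_H$-invariant subtrees of the trees $T_i$. Let $\pr\colon\bigcup_iT_i\to Y$ be the nearest point projection, defined on the vertices of each $T_i$. The vertices of the minimal $F_H$-invariant subtrees of the trees $M_i$ are edges of the Cayley graph, which we call \emph{steps}. As $F_H$ is finitely generated, $H$ acts with finitely many orbits on $Y$ and on the set of steps.

\begin{lemma}\label{lem:proj}
If $g\in T_i$ and $gc\in T_{i+1}$, then there is a step from $\pr(g)$ to $\pr(gc)$. Hence $\pr$ preserves the order, and any two comparable elements of $Y$ are joined by a path of steps.
\end{lemma}

\begin{proof}
The maps $d_0\colon M_i\to T_i$ and $d_1\colon M_i\to T_{i+1}$ are equivariant maps between free $F_H$-trees, and they are injective on the edges which they do not collapse. So they send geodesics onto geodesics and axes onto axes. Since a minimal subtree is the union of all axes, they send the minimal subtree onto the minimal subtree.

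The geodesic from the vertex $(g,c)$ of $M_i$ to the minimal subtree has no edge in that subtree. The same is then true of its images under $d_0$ and $d_1$. So the endpoint of this geodesic is a step from $\pr(g)$ to $\pr(gc)$. For the last assertion, note that a directed path between two vertices of $\bigcup_iT_i$ stays in this union.
\end{proof}

For $x\in\cD_\eta$, the set $x\cap\bigcup_iT_i$ is directed and has unbounded height. By Lemma~\ref{lem:proj}, the same is true of
\[
\hat x=Y\cap\dn\,\pr\Big(x\cap\bigcup_iT_i\Big).
\]
The assignment $x\mapsto\hat x$ is Borel and $H$-equivariant, and $\dn\hat x\in\cD_\eta$. A \emph{ray} of $\hat x$ is an infinite path of steps in $\hat x$ whose vertices are cofinal in $\hat x$. Given two cofinal subsets of $\hat x$, Lemma~\ref{lem:proj} provides a ray which meets each of them infinitely often.

\begin{proposition}\label{prop:poly}
Every polynomial admissible subgroup $H$ acts amenably on $\cD_\eta$.
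\end{proposition}

\begin{proof}
We use induction on the rank of $F_H$, which we may assume to be at least two. By \cite[Theorem~2.1]{GJLL}, $F_H$ has a non-trivial minimal action with trivial arc stabilizers on an $\mathbb R$-tree $S$, on which $\phi$ is represented by a homothety. Moreover, $S$ is simplicial if the stretch factor is $1$. Polynomial growth forces the stretch factor to be $1$. So $H$ acts on a simplicial tree $S$, without inversions after subdividing, such that $F_H$ acts freely on the edges with finite quotient.

The edge stabilizers $H_\be$ are therefore infinite cyclic, and $h$ is injective on them. The vertex stabilizers $H_\bv$ are admissible and polynomial, and $H_\bv\cap F_H$ is a proper free factor of $F_H$. By induction, each $H_\bv$ acts amenably on $\cD_\eta$.

Choose an $H$-equivariant map from $Y$ to the vertices of $S$. Each edge $\be$ of $S$ then divides $Y$ into two parts. We say that $\hat x$ \emph{crosses} $\be$ if both parts meet $\hat x$ in cofinal subsets.

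\emph{Points which cross no edge.} For such a point and each edge $\be$, exactly one part contains $\hat x\cap yP$ for some $y\in\hat x$. Orient $\be$ towards that part. As $\hat x$ is directed, no two edges point away from each other. So all edges point towards one vertex or towards one end of $S$. On the set where we obtain a vertex, the action is amenable by (A2). On the set where we obtain an end, it is amenable by (A3), with $I$ the set of edges of $S$.

\emph{Points which cross an edge $\be$.} Some ray of $\hat x$ then contains infinitely many steps whose endpoints are separated by $\be$. Such steps form finitely many $H_\be$-orbits, because $H$ has finitely many orbits of steps and each step is separated by finitely many edges. Let $z_0$ be the generator of $H_\be$ of positive height. There is $y\in Y$ such that $z_0^iy$ lies on the ray for infinitely many $i>0$. Comparing two of these points gives $y\leq zy$ for some $z=z_0^m$ with $m>0$. After replacing $y$ by a suitable $z_0^jy$, infinitely many $z^iy$ lie on the ray. Hence
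\begin{equation}\label{eq:per}
y\leq zy\leq z^2y\leq\cdots\qquad\text{and}\qquad\hat x=Y\cap\dn\{z^iy:i\geq0\}.
\end{equation}
So only countably many sets $\hat x$ arise in this case. By (A2), it suffices to show that the stabilizer $K$ of such a set in $H$ is amenable.

We have $z\in K$ by \eqref{eq:per}, so $K_\be$ is infinite cyclic for every crossed edge $\be$. We claim:
\begin{equation}\label{eq:cent}
\text{the centralizer in $K$ of a non-trivial element of $K_\be$ is amenable.}
\end{equation}
Since \eqref{eq:per} also holds for positive powers of $z$, it suffices to consider the centralizer of $z$. Let $s_1,\dots,s_k\in K$ commute with $z$. By \eqref{eq:per}, there is $i$ with $s_j^{\pm1}y\leq z^iy$ for all $j$. Put $\bar z=y^{-1}z^iy$ and $\bar s_j=y^{-1}s_jy$. Then $\bar z$, $\bar s_j\bar z$ and $\bar s_j^{-1}\bar z$ lie in $P$. So $\bar z$ and the $\bar s_j\bar z$ are left divisors of $\bar z^2$ which commute with it. By (iv), the $s_j$ generate an amenable group. This proves \eqref{eq:cent}.

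An edge between two crossed edges is crossed. So the crossed edges form a $K$-invariant subtree $S_0$. For a vertex $\bv$ of $S_0$, the group $K_\bv$ fixes the point $\dn\hat x\in\cD_\eta$, and so it is amenable by (A1). Hence $K_\bv\cap F_H$ is trivial or infinite cyclic. In the first case $K_\bv$ embeds into $\Z$, so the groups $K_\be$ of the edges of $S_0$ at $\bv$ are commensurable. In the second case we call $\bv$ \emph{singular}. A generator $f_\bv$ of the normal subgroup $K_\bv\cap F_H$ then commutes with the square of every element of $K_\bv$.

Suppose that there are two singular vertices. Choose two, $\bv$ and $\bv'$, with no singular vertex between them. Then a non-trivial element of $K$ fixes the segment $[\bv,\bv']$, and its square commutes with $f_\bv$ and $f_{\bv'}$. These two elements have no common non-trivial power, as $F_H$ acts freely on edges. So they generate a non-abelian free group, which contradicts \eqref{eq:cent}.

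If there is exactly one singular vertex $\bv$, then $K=K_\bv$ is amenable. If there is none, then all the groups $K_\be$ with $\be$ in $S_0$ are commensurable. So each element of $K$ conjugates some non-trivial power of $z$ to a power of $z$, and comparing heights shows that the two powers are equal. Thus $K$ is the increasing union of the centralizers of the elements $z^{i!}$. It is amenable by \eqref{eq:cent}.
\end{proof}

\begin{proposition}\label{prop:exp}
$G_\eta$ acts amenably on $\cD_\eta$.
\end{proposition}

\begin{proof}
The group $H=G_\eta$ is admissible by Lemma~\ref{lem:ends}. By Proposition~\ref{prop:poly}, we may assume that it is not polynomial. We use three results.
\begin{itemize}
\item $H$ is hyperbolic relative to the mapping tori of the maximal polynomially growing subgroups of $F_H$ (Gautero--Lustig, Ghosh \cite{Gh} and Dahmani--Li \cite[Theorem~4]{DL}). These subgroups are finitely generated and form finitely many conjugacy classes \cite[Proposition~1.4]{Le}. So the peripheral subgroups are admissible and polynomial.
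\item For some $\theta\in(0,1)$, the identity of $H$ extends to a continuous equivariant map from the Floyd completion with scaling function $k\mapsto\theta^k$ to the Bowditch completion \cite{Ge}.
\item The orbit relation of $H$ on its Bowditch boundary $\partial H$ is hyperfinite \cite[Corollary~B]{Ka}.
\end{itemize}

Choose an $H$-equivariant map $\kappa\colon Y\to H$. Let $(y_i)$ be a ray of $\hat x$. Since there are finitely many orbits of steps, consecutive terms of $(\kappa(y_i))$ are at bounded distance in $H$. Since $h\circ\kappa-h$ is bounded on $Y$, their word lengths grow at least linearly in $i$. So the Floyd distances between consecutive terms are summable, and $(\kappa(y_i))$ converges to a point $\beta(x)\in\partial H$. Any two rays are met infinitely often by a third, so $\beta(x)$ does not depend on the ray. As rays can be chosen in a Borel way, $\beta\colon\cD_\eta\to\partial H$ is an equivariant Borel map.

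There are countably many parabolic points, and their stabilizers act amenably on $\cD_\eta$ by Proposition~\ref{prop:poly}. So (A2) applies over these points. The other points of $\partial H$ are conical and have virtually cyclic stabilizers (see \cite{Bow}). The action on them is amenable by (A4), and we conclude with (A1).
\end{proof}

\begin{proposition}\label{prop:final}
$G$ acts amenably on $\cD$.
\end{proposition}

\begin{proof}
The principal points are handled by (A2). The points $x$ with $F_{\eta(x)}\neq\{e\}$ are handled by Lemma~\ref{lem:ends}, Proposition~\ref{prop:exp} and (A2).

Suppose that $F_{\eta(x)}=\{e\}$, and let $(T_i)$ be an upward ray with end $\eta(x)$. By Lemma~\ref{lem:ends}, for each $i$ there is a shortest segment $[T_i,T_j]$ with $j\geq i$ and trivial stabilizer. The tail class of this sequence of segments depends only on $\eta(x)$. Now apply (A3), with $I$ the set of upward segments which have trivial stabilizer.
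\end{proof}

This completes the proof of Theorem~\ref{thm:nuc}.

\subsection{Examples}

\begin{corollary}\label{cor:kirchberg}
Suppose that the relation is homogeneous, that $G$ is not amenable, and that every non-trivial element of $G$ has amenable centralizer. Then $\CP$ is nuclear and $\partial\CP$ is a Kirchberg algebra. This applies in particular if the relation is homogeneous and $G$ is non-elementary hyperbolic.
\end{corollary}

\begin{proof}
Condition (iv) holds, so $\CP$ is nuclear. By (iii), $P$ is not left reversible. The only homogeneous exceptions in Theorem~\ref{thm:simple} are the relations $ab^l=b^la$. There $b^l$ is central, which our hypotheses exclude.
\end{proof}

\begin{example}
Let $P=\langle a,b\mid ab^2=ba^2\rangle^+$. With $f_1=a^{-1}b$ and $f_2=(ab)^{-1}ba$, the group $G$ is the mapping torus of the automorphism $f_1\mapsto f_1f_2$, $f_2\mapsto f_1$ of the free group of rank two. This is the fundamental group of the hyperbolic Gieseking manifold. So Corollary~\ref{cor:kirchberg} applies.
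\end{example}

\begin{example}
Let $P=\langle a,b\mid a^2ba^2=ba^2b\rangle^+$. The right ideal $R=abP\cap bP$ equals $a(bP\cap aba^2P)$. So $R\subseteq aR$, and comparing lengths gives $R=\emptyset$. By Theorem~\ref{thm:simple}, $\partial\CP$ is purely infinite simple. It is not nuclear, because $a^2$ and $b$ are left divisors of $z=(a^2b)^3$, commute with $z$, and generate the braid group on three strands.
\end{example}

\begin{example}\label{ex:sharp}
Condition (iv) does not imply nuclearity without homogeneity. Let $P=\langle a,b\mid a^2=ba^2b^2\rangle^+$ and put $t=a^2$. Then $t^{-1}bt=b^{-2}$, and $b^j\leq t$ for all $j\in\Z$. Hence $b^{\pm1}t^i\leq t^{i+1}$ for $i\geq0$. So the point $\dn\{t^i:i\geq0\}$ is fixed by $a$ and $b$, and therefore equals $G$. Thus $P$ is left reversible.

The group $G$ is the amalgam of $\langle a\rangle$ and the solvable group $\langle b,t\mid t^{-1}bt=b^{-2}\rangle$ over $\langle t\rangle$. It is not amenable, so $\CP$ is not nuclear. On the other hand, $\langle t\rangle$ is malnormal in the second factor. So a non-trivial element fixes a set of diameter at most two in the Bass-Serre tree. It follows that its centralizer is cyclic or fixes a vertex, and so it is amenable. Hence (iv) holds.

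By Corollary~\ref{cor:CK} and the Kirchberg-Phillips theorem, $\Ker/\cK(\ell^2P)$ is stably isomorphic to the Cuntz algebra $\mathcal O_4$ in this example.
\end{example}

If $P$ is left reversible, then (iii) makes $G$ amenable and so implies (i). By Theorem~\ref{thm:nuc}, the same implication holds for homogeneous relations. Outside these two classes, nuclearity is known in special cases, such as those in \cite{Sp} and \cite[Corollary~3.10]{LOS}, but our argument does not apply.

\begin{question}\label{q}
Does (iii) imply (i) in Theorem~\ref{thm:nuc} when $P$ is not left reversible and the relation is not homogeneous?
\end{question}

\end{document}
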